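# A One-Chart Construction of the Virtual Cycle for the Gauged Linear Sigma Model in Geometric Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tian and Xu on the virtual cycles of a gauged linear sigma model in geometric phase. Each moduli space is presented as the zero set of one section over one smooth orbifold.

## 1. Introduction

Witten's **gauged linear sigma model (GLSM)** [Wi] couples a Kähler target $V$ to a gauge group $G$ and a superpotential $W$. In the **geometric phase**, the classical vacuum $X=\operatorname{Crit}W/\!/G$ is a compact Kähler manifold. Tian and Xu obtained a cohomological field theory on $H^*(X)$ by counting solutions of the **gauged Witten equation** over $r$-spin curves. They compactified the moduli spaces in [TX1] and constructed the virtual cycles in [TX2].

This paper gives a shorter proof of the main theorem of [TX2]. Like that paper, it starts from the compactness theorem of [TX1] and does not assume that $V$ is algebraic. No result of [TX2] is used.

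### 1.1. The main theorem

Let $\mathsf\Gamma$ be a stable decorated dual graph with $n$ tails. Let $\overline{\mathcal M}_{\mathsf\Gamma}$ be its moduli space of stable solutions, and $\overline M_\Gamma$ the corresponding Deligne–Mumford space. Section 2 recalls the definitions and hypotheses.

**Theorem 1.1** (cf. [TX2, Theorems 1.1 and 7.1]). *The space $\overline{\mathcal M}_{\mathsf\Gamma}$ is homeomorphic to the zero set of a continuous section of an oriented orbibundle over an oriented smooth orbifold. The evaluation and stabilization maps extend to a submersion from this orbifold to $X^n\times\overline M_\Gamma$. The resulting classes $[\overline{\mathcal M}_{\mathsf\Gamma}]^{\rm vir}\in H_*(X^n\times\overline M_\Gamma;\mathbb Q)$ have the following properties.*

1. **(Dimension)** *If $\mathsf\Gamma$ is connected of genus $g$ with $m$ edges, the class has degree*
$$(2-2g)\dim_{\mathbb C}X+2\deg\mathsf\Gamma+2(3g-3+n-m).$$
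*The last term is $\dim_{\mathbb R}\overline M_\Gamma$ when all vertices are stable.*

2. **(Disconnected Graphs)** $[\overline{\mathcal M}_{\mathsf\Gamma_1\sqcup\dots\sqcup\mathsf\Gamma_k}]^{\rm vir}=\bigotimes_i[\overline{\mathcal M}_{\mathsf\Gamma_i}]^{\rm vir}$.

3. **(Cutting Edge)** *If $\Pi$ comes from $\Gamma$ by shrinking a loop, and $\iota_\Pi:\overline M_\Pi\to\overline M_\Gamma$ is the natural map, then*
$$\sum_{\mathsf\Pi}(\iota_\Pi)_*[\overline{\mathcal M}_{\mathsf\Pi}]^{\rm vir}=[\overline{\mathcal M}_{\mathsf\Gamma}]^{\rm vir}\cap[\overline M_\Pi].$$
*For a non-separating loop there is one term, with any chosen monodromy on the new edge. For a separating loop the sum runs over the decorations of $\Pi$ that contract to $\mathsf\Gamma$.*

4. **(Composition)** *If the stable decorated graph $\tilde{\mathsf\Pi}$ comes from $\mathsf\Pi$ by normalizing one edge, then*
$$[\overline{\mathcal M}_{\mathsf\Pi}]^{\rm vir}=[\overline{\mathcal M}_{\tilde{\mathsf\Pi}}]^{\rm vir}\setminus{\rm PD}[\Delta_X].$$

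A single chart is in particular a virtual orbifold atlas in the sense of [TX2].

*Remark 1.2.* The statement in [TX2] leaves the sum in (3) implicit. We also fix three conventions.

* The nodes given by edges are labelled. This is what makes $\overline M_\Pi\cong\overline M_{\tilde\Pi}$.
* We divide the class of the chart by the degree $\delta_\Gamma$ of the map forgetting the $r$-spin structure. Otherwise (3) and (4) acquire ratios of these degrees. If desired, a factor $q/p$ can be built into the chart by taking its product with the section $z^q$ over $[\mathbb C/\mathbb Z_p]$.
* The number $\deg\mathsf\Gamma$ is the pairing of $c_1^K(TV)$ with the curve class of Section 2.3, and omits the twist by $\omega_{\log}$. With this reading, (1) is the expected dimension for curves in $X$, as [TX2, Remark 8.2] requires.

### 1.2. Holomorphic construction of the virtual cycle

The proof in [TX2] glues solutions of the coupled equation in weighted Sobolev spaces. It then assembles local charts into a good coordinate system and applies topological transversality. We separate the two equations instead.

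* The first equation describes holomorphic sections of a fibration which lie in the zero set of a section $s$ of a vector bundle. These are glued by Laurent expansion.
* The second equation selects a metric on a holomorphic bundle, and is controlled by the maximum principle.
* Asphericity of $V$ supplies a character of $G$ that polarizes all the domains. This allows one global chart, and the four properties become identities between Thom classes.

The closest earlier work is that of Venugopalan [Ve], who identified vortices on surfaces with cylindrical ends with the quasimaps of [CKM], for affine targets and $W=0$. We prove the local form of this correspondence that we need, using the convexity argument of Donaldson [Do] and Mundet [Mu]. The passage from $r$-spin structures to $\omega_{\log}$ is as in [FJR]. Trading a superpotential for a section is familiar from the theory of $p$-fields [CL, KO, CJW].

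Global charts from unitary framings are due to Abouzaid–McLean–Smith [AMS1], building on ideas of Siebert. See [AMS2, HS, Hi] for higher genus, independence of choices and the axioms. Gluing by boundary values follows Robbin–Ruan–Salamon [RRS], and the divisor identity in Section 7.3 is Behrend's [Be].

Theorem 1.1 is an existence statement. We do not compare our class with the one obtained from the particular atlas of [TX2]. Remark 6.5 relates the chart to the linearized equation.

### 1.3. Outline

Section 2 recalls the setting, and Section 3 converts solutions into holomorphic data. Section 4 lists the facts about Thom classes that we use. Sections 5 and 6 construct the chart. Section 7 proves the four properties.

## 2. The Gauged Witten Equation and Its Moduli Space

### 2.1. The GLSM space

Let $G$ be a connected reductive group with maximal compact subgroup $K$. It acts holomorphically on a Kähler manifold $V$, commuting with a holomorphic $\mathbb C^*$-action, the R-symmetry. The metric is $K\times U(1)$-invariant, and $\mu$ is a $U(1)$-invariant moment map for $K$. The holomorphic function $W$ is $G$-invariant and has degree $r$ for the R-symmetry. Put
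$$V^{\rm ss}=G\mu^{-1}(0),\qquad Z=\operatorname{Crit}W\cap V^{\rm ss}.$$

**Hypothesis 2.1** ([TX2, Section 3.1]).

1. $K$ acts freely on $\mu^{-1}(0)$, $W$ is Morse–Bott along $Z$, and $\mu$ is proper on $\overline Z$.
2. On $\overline Z$ the R-symmetry acts through a homomorphism $\iota_W:\mathbb C^*\to G$, and $e^{2\pi i/r}\iota_W(e^{-2\pi i/r})$ acts trivially on $V$.
3. The Kähler form vanishes on $\pi_2(V)$.
4. The convexity condition at infinity [TX2, Hypothesis 3.4] holds. It enters only through Theorem 2.2.

As usual, $V^{\rm ss}$ is open and $(x,\xi)\mapsto e^{i\xi}x$ identifies it with $\mu^{-1}(0)\times\mathfrak k$. The map $Z\to X=Z/G$ is a holomorphic principal bundle over a compact Kähler manifold. We may assume that $V$ is connected and $X\ne\emptyset$.

Since the two actions commute and $G$ acts freely on $Z$, the image of $\iota_W$ is central. By (2), the formula
$$\lambda*x=\zeta\,\iota_W(\zeta)^{-1}x,\qquad \zeta^r=\lambda,$$
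defines a $\mathbb C^*$-action commuting with $G$. Its fixed locus $F$ contains $Z$, and $W(\lambda*x)=\lambda W(x)$.

### 2.2. Curves

All curves are marked and nodal, with at least two special points on each rational component. A rational component with exactly two is a *bridge*. We write $C^*$ for the complement of the special points.

In a holomorphic family through $C$, choose a coordinate $x$ at each marking and coordinates with $xy=t$ at each node. Put $\rho=-\log|x|$ and $\rho=-\log\max(|x|,|y|)$ respectively, and let $N(R)=\{\rho\ge R\}$.

As in [TX1, Section 2.3] and [Ve, Section 1], each $C^*$ carries a cylindrical metric, flat on the bridges. We use the following properties.

* The metrics are compatible with isomorphisms and with normalization.
* On each end the metric approaches $|dx/x|^2$ exponentially, with all derivatives.
* If $C_k\to C$ in a family, the metrics converge smoothly on compact subsets of $C^*$. Their deviation from $|dx/x|^2$ on $N(R)$ tends to zero in every $C^l$ as $k\to\infty$ and then $R\to\infty$.

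In particular they define continuous Hermitian metrics on the log-canonical bundle $\omega_{\log}$ in families.

A stable decorated dual graph $\mathsf\Gamma$ has a genus $g_v$ and a class $\beta_v\in H_2^K(V;\mathbb Z)$ at each vertex. Each half-edge has a monodromy in $\mathbb Z_r$, and the two monodromies on an edge are opposite. Each connected component has $2g+n\ge3$. A vertex is either *stable*, meaning $2g_v+n_v\ge3$, or has $(g_v,n_v)=(0,2)$ and $\beta_v\ne0$.

Let $\mathfrak M_\Gamma=\prod_v\mathfrak M_{g_v,n_v}$ be the smooth stack of curves as above, glued along the edges. Let $\overline M_\Gamma=\prod_{v\text{ stable}}\overline M_{g_v,n_v}$. The markings and the nodes given by edges are the *labelled points*.

The stable $r$-spin curves with the given monodromies form a compact complex orbifold $\overline M{}^r_\Gamma$, finite over $\overline M_\Gamma$ [AJ]. It is nonempty exactly when the monodromies at each vertex sum to $2g_v-2+n_v$ modulo $r$. In that case it has a degree $\delta_\Gamma>0$. Otherwise the moduli space is empty and its class is zero. We assume $\overline M{}^r_\Gamma\neq\emptyset$ through Section 6.

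### 2.3. Stable solutions

In [TX2] the field $u$ is twisted by a $K$-bundle and by the spin bundle $L$. Twisting the $K$-bundle and its connection by $\iota_W(L)$ gives equivalent data $(P,A,u)$. Here $u$ is a section of the $V$-bundle associated to $P$ and, through $*$, to $L^r=\omega_{\log}$. On this bundle $W$ induces a function $\mathcal W$ with values in $\omega_{\log}$. The gauged Witten equation on $C^*$ becomes
$$\bar\partial_Au+\nabla\mathcal W(u)=0,\qquad *F_A+\mu(u)=\tau,\tag{2.1}$$
where $\tau$ is a fixed central element of $\mathfrak k$ times the Gauss curvature. Thus $L$ no longer appears.

*Solutions* are required to have relatively compact image in $V$ and finite energy
$$\tfrac12\int\big(|d_Au|^2+|F_A|^2+|\mu(u)|^2+2|\nabla\mathcal W(u)|^2\big).$$
Lemma 3.2 gives them limits in $X$ at the punctures, which must agree at each node, and a class in $H_2^K(V;\mathbb Z)$. A solution is *stable* if it has positive energy on every bridge.

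Over a chain of bridges, an $r$-spin structure is determined up to isomorphism by its monodromy. So a point of $\overline{\mathcal M}_{\mathsf\Gamma}$ is an isomorphism class of pairs: a stable solution with classes $\beta_v$ on a curve in $\mathfrak M_\Gamma$, and a lift of its stabilization to $\overline M{}^r_\Gamma$.

For curves with no special points, [TX2, Lemma 9.2] takes the area so large, depending on the class, that every solution meets $V^{\rm ss}$. We do the same.

**Theorem 2.2** ([TX1, Sections 4–5 and Theorem 5.14]). *The solutions in $\overline{\mathcal M}_{\mathsf\Gamma}$ have images in one compact subset of $V$. The space is compact, and every sequence has a convergent subsequence. Its topology is defined by a notion of convergence $v_k\to v$ which entails the following.*

1. *The domains are fibres $C_{t_k}$, with $t_k\to0$, of a holomorphic family whose central fibre $C$ is the domain of $v$. The spin structures converge.*
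2. *Up to gauge, $(A_k,u_k)\to(A,u)$ smoothly on compact subsets of $C^*$.*
3. *The energy of $v_k$ on $N(R)$ tends to zero as $k\to\infty$ and then $R\to\infty$.*

Two facts used in [TX1], holomorphicity and exponential decay of solutions, are proved in [TX2]. We reprove them in the next section.

## 3. Analytical Properties of Solutions

### 3.1. Holomorphicity

**Lemma 3.1.** *Every solution satisfies $\bar\partial_Au=0$ and $\nabla\mathcal W(u)=0$. On unit discs it is uniformly bounded in $C^\infty$ in suitable gauges. The bounds are uniform along a convergent sequence.*

*Proof.* By (2.1), the differential of the $(1,0)$-form $\mathcal W(u)$ is a nonzero constant times $|\nabla\mathcal W(u)|^2\,d{\rm vol}$. Euler's identity for the action $*$ gives $|W|\le C|\nabla W|$ on compact sets, so $\mathcal W(u)\in L^2$. Hence its integrals tend to zero along a sequence of circles going out each end. Stokes' theorem gives $\nabla\mathcal W(u)=0$, and then $\bar\partial_Au=0$.

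The curvature is bounded by (2.1). If $|d_Au|$ were unbounded, rescaling would produce a nonconstant holomorphic plane with finite energy and bounded image. It would extend to a sphere, contradicting asphericity. Elliptic bootstrapping in local Coulomb gauges gives the higher bounds, as in [CGMS, Section 3]. ∎

A *quasimap* $(C,P,u)$ will mean a holomorphic $G$-bundle $P\to C$ with a holomorphic section $u$ of $P\times_GF$ taking values in $\operatorname{Crit}W$. We require that $u^{-1}(Z)$ contain the special points and meet every component. On $u^{-1}(Z)$, the section induces a map $\bar u$ to $X$ and identifies $P$ with $\bar u^*Z$.

A *metric* $h$ on $P$ is a reduction to $K$. It determines a Chern connection and a section
$$\mathcal F(h)=*F_h+\mu_h(u)-\tau.$$
Over $u^{-1}(Z)$ there is a unique metric $h_u$ with $\mu_{h_u}(u)=0$. Its curvature is $\bar u^*\Theta$, where $\Theta$ is the curvature of $Z\cap\mu^{-1}(0)\to X$.

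A *vortex metric* is a metric that is continuous on $C$, smooth on $C^*$, equal to $h_u$ at the special points, of finite energy, and satisfies $\mathcal F(h)=0$.

**Lemma 3.2.** *Solutions are equivalent to quasimaps equipped with a vortex metric.*

*Proof.* A vortex metric clearly gives a solution. Conversely, for a solution the function $|\mu(u)|$ is Lipschitz and square integrable, so it tends to zero on the ends. Since the image is relatively compact and $V^{\rm ss}$ is open, $u$ maps the far ends into $Z$.

There $|d\bar u|\le C|d_Au|$, so the holomorphic map $\bar u$ has finite energy and extends over the punctures. The identification $P^{\mathbb C}\cong\bar u^*Z$ extends the bundle and the section, and glues them at the nodes. Each component meets $u^{-1}(Z)$, so $u$ takes values in $F$ by the identity theorem. Finally, $\mu(u)\to0$ means that the given metric is $e^{i\xi}h_u$ with $\xi\to0$. ∎

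### 3.2. Uniqueness and asymptotic behavior

Put $\Delta=d^*d$. Let $L_u\xi$ be the infinitesimal action of $\xi\in\operatorname{ad}P_h$ at $u$. Along the path of metrics $e^{it\xi}h$, viewed as a path of complex gauge transformations, the derivative of $\mathcal F$ is $\mathcal D_t\xi$, where
$$\mathcal D_t=d_{A_t}^*d_{A_t}+L_{u_t}^*L_{u_t}.$$
Pairing with $\xi$ and integrating in $t$ gives the pointwise identity
$$\langle\mathcal F(e^{i\xi}h)-\mathcal F(h),\xi\rangle=\tfrac12\Delta|\xi|^2+\int_0^1\big(|d_{A_t}\xi|^2+|L_{u_t}\xi|^2\big)\,dt.\tag{3.1}$$

**Lemma 3.3.**

1. *A quasimap has at most one vortex metric.*
2. *Suppose $\mathcal F(e^{i\xi}h_u)=0$ on an end, with $\xi$ bounded in $C^{2,\alpha}$. Then $\xi$ decays exponentially in $C^2$.*
3. *For a vortex metric $e^{i\xi}h_u$, the section $\xi$ decays exponentially in every $C^l$.*

*Proof.* (1) If $h$ and $e^{i\xi}h$ are vortex metrics, then $|\xi|^2$ is subharmonic by (3.1) and vanishes at the punctures. So it is constant on each component, and (3.1) gives $L_u\xi=0$. Hence $\xi$ vanishes on $u^{-1}(Z)$, and therefore everywhere.

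(2) The section $\mathcal F(h_u)=*\bar u^*\Theta-\tau$ decays exponentially. The points $e^{it\xi}u$ stay in a compact subset of $Z$, where the action is free. So (3.1) gives
$$\tfrac12\Delta|\xi|^2+c|\xi|^2\le Ce^{-\kappa\rho}$$
with $c>0$ and $\kappa>0$ small. Compare $|\xi|^2$ with $C'e^{-\kappa\rho}+\epsilon e^{\kappa\rho}$ and let $\epsilon\to0$. This gives decay in $C^0$, and interpolation gives it in $C^2$.

(3) The bounded transformation $e^{i\xi}$ intertwines the $\bar\partial$-operators of two connections. Both are bounded in $C^\infty$ in local gauges, by Lemma 3.1. Linear elliptic estimates bound $\xi$ in every $C^l$. Now use (2) and interpolate. ∎

### 3.3. The critical locus as a zero set

Write $TV|_F=\bigoplus_kV_k$ for the weight decomposition of $*$. Let $Y$ be the set of $x\in V$ for which $\lambda*x$ converges as $\lambda\to\infty$.

Near a fixed point the action can be linearized holomorphically. The local attracting set is then given by the vanishing of the coordinates of positive weight. Transporting these charts by the action makes $Y$ an injectively immersed complex submanifold. It is invariant under $G\times\mathbb C^*$, contains $F$, and has $TY|_F=\bigoplus_{k\le0}V_k$.

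Since $\lambda W(x)$ stays bounded for $x\in Y$, we have $W|_Y=0$. Hence $s=dW|_Y$ is a holomorphic section of the conormal bundle of $Y$, with zero set $Y\cap\operatorname{Crit}W$.

**Lemma 3.4.** *On $Y\cap V^{\rm ss}$, the section $s$ cuts out $Z$ transversally. Along $Z$ we have $\operatorname{rk}V_k=\operatorname{rk}V_{1-k}$ for $k\ne0,1$.*

*Proof.* At $x\in Z$ the Hessian of $W$ pairs $V_k$ only with $V_{1-k}$, and its kernel is $T_xZ\subset V_0$. This gives the equality of ranks. It also shows that the map $\bigoplus_{k\le0}V_k\to\bigoplus_{k\ge1}V_k^*$ induced by the Hessian is onto. That map is $ds_x$. ∎

For a family of curves and $G$-bundles, let $\mathcal Y$ be the $Y$-bundle associated to $P$ and $\omega_{\log}$. Let $T^v$ be its vertical tangent bundle, and $\mathcal N$ the associated conormal bundle tensored with $\omega_{\log}$. Then $s$ is a section of $\mathcal N$ over $\mathcal Y$.

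A quasimap is a holomorphic section $u$ of $\mathcal Y$ with $s\circ u=0$. By the identity theorem, every such section uniformly close to a quasimap is again a quasimap.

## 4. Global Charts and Virtual Cycles

A *chart* $\mathcal K=(U,E,S,f)$ consists of an oriented smooth orbifold $U$, an oriented orbibundle $E$, a continuous section $S$ with compact zero set, and a map $f$ to a compact oriented orbifold $M$. Its class is
$$[\mathcal K]=f_*\big(S^*{\rm Th}(E)\cap[U]\big)\in H_*(M;\mathbb Q).$$
Signs are fixed so that a transverse zero set has the orientation of $TU-E$. This is the class computed by counting zeros of transverse multisections.

Naturality and multiplicativity of Thom classes give the following rules.

* **(K1)** The class is unchanged by shrinking $U$, by a homotopy of $f$, or by a homotopy of $(E,S)$ with fixed zero set.
* **(K2)** Let $p:E\to E'$ be onto, with $pS$ smooth and transverse to zero. Then $((pS)^{-1}(0),\ker p,S,f)$ has the same class. The class is also unchanged by *stabilization*, which replaces $U$ by the total space of a bundle and adds the tautological section to $S$.
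* **(K3)** The class of a product of charts is the product of the classes.
* **(K4)** Let $j:U'\to U$ be proper with $j_*[U']=f^*a\cap[U]$, where $a$ has even degree. Then the pulled-back chart has class $a\cap[\mathcal K]$.

Any smooth $f$ can be made a submersion without changing the class or the restriction of $f$ to the zero set. To do so, stabilize by $f^*TM$, replace $f$ by the exponential map, and shrink.

## 5. Constructing the Virtual Cycle. I. Gluing

### 5.1. Holomorphic sections

Let $\mathcal C\to B$ be a holomorphic family of nodal curves over a complex manifold. In this subsection $\mathcal Y\to\mathcal C$ is any holomorphic fibre bundle.

A *perturbation* is a complex-linear map $\nu$ from a finite-dimensional space $\mathbf E$ to smooth sections of $\Lambda^{0,1}_{\mathcal C/B}\otimes T^v$ over $\mathcal Y$ that vanish near the special points. Let
$$T_0=\{(b,u,e)\mid u\text{ is a section of }\mathcal Y\text{ over }C_b,\ \ \bar\partial u=\nu(e)\circ u\},$$
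with the topology of uniform convergence, that is, Hausdorff convergence of graphs.

**Lemma 5.1.** *Suppose $u_0$ is holomorphic and $\nu$ maps $\mathbf E$ onto $H^1(C_{b_0},u_0^*T^v)$. Near $(b_0,u_0,0)$, the space $T_0$ is canonically a smooth manifold and $T_0\to B$ is a submersion. The vertical tangent space at this point is $\{(\xi,e)\mid\bar\partial\xi=\nu(e)\}$.*

*Proof.* At each node of $C_{b_0}$, write the family as $xy=t(b)$ with $|x|,|y|\le2$. Choose this region so small that $\nu$ vanishes on it, $\mathcal Y$ is trivial over it, and $u_0$ maps it into a coordinate ball.

Removing the sets $\{|x|,|y|<1\}$ leaves a smooth family of bordered surfaces. Trivialize it, and $\mathcal Y$ over it, smoothly in $b$, keeping the given coordinates near the boundary. Call the fibre $\Sigma$.

A holomorphic function on $\{xy=t,\ |x|,|y|\le1\}$ has the unique form
$$c+f(x)+g(y),\qquad f(0)=g(0)=0,$$
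with $f,g$ holomorphic on the unit disc. For $t\ne0$ this is the Laurent expansion, and for $t=0$ it is the definition. Hence $T_0$ is locally the zero set of
$$\Phi(b,e,u,c,f,g)=\begin{pmatrix}\bar\partial_bu-\nu(e)\circ u\\ u|_{|x|=1}-c-f(x)-g(t/x)\\ u|_{|y|=1}-c-f(t/y)-g(y)\end{pmatrix},$$
with one triple $(c,f,g)$ for each node. We take $u\in W^{1,p}(\Sigma)$ and $f,g\in W^{1,p}$, with $p>2$. The last two entries lie in the trace space.

These Banach spaces do not depend on $b$. The map $\Phi$ is smooth, because $(t,g)\mapsto g(t/x)$ is holomorphic for $|t|<1$. By interior elliptic estimates, the Banach topology on $\Phi^{-1}(0)$ is that of uniform convergence.

Consider the derivative of $\Phi$ with $b=b_0$ fixed. Boundary data extend to $\Sigma$, so for surjectivity it suffices to reach the elements $(\eta,0,0)$. Extend $\eta$ by zero. The problem becomes $\bar\partial\xi-\nu(e)=\eta$ on $C_{b_0}$, which is solvable by hypothesis. The kernel is as stated, and the implicit function theorem applies.

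By elliptic regularity, $u(z)$ is jointly smooth in the parameters and in $z$, away from the nodes. Together with $b$ and $e$, the values of $u$ along finitely many local sections of $\mathcal C$ immerse any one such chart. They are smooth functions on every other chart, so the charts are compatible. For the same reason, a Lie group of symmetries of $(\mathcal Y,\nu)$ acts smoothly. ∎

*Remark 5.2.* We use two further consequences of this Banach model.

1. Solutions persist when a small term supported on $\Sigma$ is added to the equation.
2. The model applies to families of linear Cauchy–Riemann equations that are unperturbed near the nodes. Surjectivity is therefore open, and the kernels of a smooth surjective family form a smooth bundle. One may also require sections to vanish at markings, and impose $c=0$ at any set of nodes.

### 5.2. Vortex metrics

**Proposition 5.3.** *In a holomorphic family of curves and $G$-bundles, let quasimaps $(b_k,u_k)$ converge uniformly to a quasimap $(b,u)$ with vortex metric $h$. For large $k$ they have vortex metrics $h_k$, and $h_k\to h$ uniformly.*

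*Proof.* Write $C=C_b$, and fix $R_0$ so that $u$ maps $N(R_0)$ into $Z$. The same holds for $u_k$ when $k$ is large. By the Laurent form above and Cauchy's estimates, the derivatives of $\bar u_k$ on $N(R_0)$ are $O(e^{-\rho})$, uniformly in $k$. Hence $\mathcal F(h_{u_k})\to0$ in $C^1(N(R))$ as $k\to\infty$ and then $R\to\infty$.

On the ends of $C$ write $h=e^{i\xi}h_u$, and cut $\xi$ off between $\rho=R$ and $\rho=R+1$. By Lemma 3.3(3), the resulting error tends to zero with $R$. Extend this metric to the nearby curves so that it equals $h_{u_k}$ on $N(R+2)$ and converges smoothly elsewhere.

Letting $R\to\infty$ slowly with $k$ gives metrics $h_k'$ with
$$h_k'\to h\ \text{ uniformly},\qquad\|\mathcal F(h_k')\|_{C^1}\to0.$$
The corresponding pairs $(A_k,u_k)$ have images in a fixed compact set and are uniformly bounded in $C^3$ in local gauges. So the maps $\xi\mapsto\mathcal F(e^{i\xi}h'_k)$, from the unit ball of $C^{2,\alpha}$ to $C^{0,\alpha}$, have uniformly bounded second derivatives. All norms here are unweighted.

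We claim that their linearizations $\mathcal D$ at zero have uniformly bounded inverses. Let $O$ be the union of $N(R_0)$ and one closed disc in $u^{-1}(Z)$ on each component. On $O$ we have $|L_{u_k}\xi|^2\ge c|\xi|^2$.

Solve a Poisson equation on each normalized component and cut off inside $N(R_0)$. This gives a function $\phi_0$ with compact support in $C^*$ and $\Delta\phi_0\ge2$ outside $O$. For a large constant $M$ and large $k$, the function $\phi=\phi_0+M$ on $C_{b_k}^*$ satisfies
$$\phi\ge1,\qquad(\tfrac12\Delta+c\mathbf 1_O)\phi\ge\tfrac12.$$
On the other hand,
$$(\tfrac12\Delta+c\mathbf 1_O)|\xi|^2\le\langle\mathcal D\xi,\xi\rangle.$$
The maximum principle gives $|\xi|^2\le2\phi\,\|\mathcal D\xi\|_\infty\|\xi\|_\infty$. (On the ends, first add to $\phi$ a small multiple of a positive proper function with bounded Laplacian.)

Thus $\|\xi\|_\infty\le C\|\mathcal D\xi\|_\infty$, and Schauder estimates give $\|\xi\|_{2,\alpha}\le C\|\mathcal D\xi\|_{0,\alpha}$. The sup estimate also holds for the Dirichlet problems on an exhaustion, which gives surjectivity. This proves the claim.

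The inverse function theorem now gives $\xi_k\to0$ in $C^{2,\alpha}$ with $\mathcal F(e^{i\xi_k}h_k')=0$. By Lemma 3.3(2), $\xi_k$ decays exponentially on the ends. So $h_k=e^{i\xi_k}h_k'$ is a vortex metric. ∎

### 5.3. Nearby solutions

Let $\mathfrak B_\Gamma$ be the stack of pairs $(C,P)$ with $C\in\mathfrak M_\Gamma$. It is algebraic, locally of finite type, and smooth over $\mathfrak M_\Gamma$ [CKM, Section 2.1], of relative dimension $-\chi(\operatorname{ad}P)$. By relative GAGA, a holomorphic family of such pairs is locally pulled back from any smooth chart of $\mathfrak B_\Gamma$ containing its central fibre.

**Proposition 5.4.** *Let $v_k\to v$ be solutions and $B\to\mathfrak B_\Gamma$ a smooth chart. Suppose the quasimap of $v$ is represented by $(b,u)$ with $b\in B$. For large $k$, the quasimaps of $v_k$ are represented by pairs $(b_k,u_k)$ converging uniformly to $(b,u)$.*

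*Proof.* The functions $|\mu(u_k)|$ are uniformly Lipschitz by Lemma 3.1. By Theorem 2.2(3), they are uniformly small on $N(R)$ when $R$ and then $k$ are large. Hence $u_k(N(R))\subset Z$.

On the component of $N(R)$ at a special point $w$, the map $\bar u_k$ has small area and sends the boundary close to $\bar u(w)$. By monotonicity, its image lies in a small ball about $\bar u(w)$. The Laurent form then shows that $\bar u_k\to\bar u$ uniformly on $N(R)$. A holomorphic section $\sigma$ of $Z\to X$ over the ball gives holomorphic trivializations of $P_k$ and $P$ in which $u_k=\sigma\circ\bar u_k$ and $u=\sigma\circ\bar u$.

By smoothness of $\mathfrak B_\Gamma\to\mathfrak M_\Gamma$, we can extend $P$ and its trivializations to a holomorphic bundle $\mathcal P$ over the family of Theorem 2.2(1). We now have identifications of $P_k$ with $\mathcal P|_{C_{t_k}}$ on $N(R)$. Theorem 2.2(2) gives others away from the special points. On the overlap they differ by maps converging smoothly to the identity.

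Interpolating gives smooth isomorphisms under which $u_k\to u$ uniformly and
$$\bar\partial_{P_k}=\bar\partial_{\mathcal P}+\alpha_k.$$
Here $\alpha_k\to0$ smoothly, and $\alpha_k=0$ on $N(R+2)$.

Choose a finite-dimensional space of $(0,1)$-forms $\eta$ spanning $H^1(C,\operatorname{ad}P)$, supported in disjoint discs over which the family and $\mathcal P$ are products. Apply Lemma 5.1 and Remark 5.2(1) to the equation
$$\bar\partial g=-\eta g+g\alpha_k$$
for a section $g$ of the bundle of automorphisms of $\mathcal P$. We obtain $g_k\to1$ and $\eta_k\to0$ such that $g_k$ identifies $P_k$ with $(\mathcal P|_{C_{t_k}},\bar\partial+\eta_k)$. These bundles belong to a holomorphic family in $(t,\eta)$, which is locally pulled back from $B$. ∎

## 6. Constructing the Virtual Cycle. II. The Chart

### 6.1. Framings

**Lemma 6.1.** *The pairs $(C,P)$ underlying $\overline{\mathcal M}_{\mathsf\Gamma}$ lie in an open substack of finite type on which $\mathcal L=\omega_{\log}^l\otimes P(\theta)$ is ample, for some integer $l$ and some character $\theta$ of $G$.*

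*Proof.* The stack $\mathfrak B_\Gamma$ is a countable increasing union of open substacks of finite type. By Theorem 2.2 and Proposition 5.4, one of them contains all these pairs. So only finitely many topological types of bundles occur on components.

On a bridge $\tau=0$, and the energy is the pairing of the equivariant Kähler class with the class of the bridge. This is the energy identity of [CGS]; the boundary terms vanish by Lemma 3.3. Consider the exact sequence
$$\pi_2(V)\to\pi_2(V\times_KEK)\to\pi_1(K).$$
By asphericity, the pairing factors through a subgroup of $\pi_1(K)$, and so it extends to a homomorphism $\pi_1(K)\to\mathbb R$. By stability, this homomorphism is positive on the finitely many bundle types that occur on bridges.

Approximate it by a rational homomorphism and clear denominators. The result is a character $\theta$ such that $P(\theta)$ has positive degree on every bridge. On the other components $\omega_{\log}$ has positive degree, so any large $l$ works. Finally, ampleness is an open condition. ∎

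Let $H$ be a product of general linear groups, and $H_c$ the corresponding product of unitary groups. We identify $H/H_c$ with $i\mathfrak h_c$ by polar decomposition.

**Definition 6.2.** A *framing datum* consists of the following.

1. A separated scheme $B$ which is a principal $H$-bundle over an open substack of $\mathfrak B_\Gamma$ containing the pairs of Lemma 6.1.
2. A continuous $H$-equivariant map $\gamma:\mathcal Q\to H/H_c$. Here $\mathcal Q$ is the space of quasimaps $(b,u)$ that underlie stable solutions of type $\mathsf\Gamma$.

Put $\mathcal Q_c=\gamma^{-1}(0)$. By Lemmas 3.2 and 3.3(1), the set $\mathcal Q_c/H_c=\mathcal Q/H$ consists of the isomorphism classes of stable solutions, without spin structure.

**Lemma 6.3.** *Framing data exist. For any framing datum:*

1. *$\mathcal Q$ is open among the holomorphic sections of $\mathcal Y$ with $s\circ u=0$.*
2. *$\mathcal Q_c$ is compact, and convergence of solutions implies convergence in $\mathcal Q_c/H_c$.*
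3. *$H_c$ acts on $\mathcal Q_c$ with finite stabilizers.*

*Proof.* Choose a faithful representation $\mathbb V$ of $G$, unitary for $K$. For large $d$, over the substack of Lemma 6.1, the bundle $\mathcal L^d$ is very ample, $P(\mathbb V)\otimes\mathcal L^d$ is globally generated, and both have vanishing $H^1$. Restrict to the part where their total degrees are those given by $\mathsf\Gamma$. Let $B$ be the bundle of bases of their two spaces of sections.

A point of $B$ amounts to:

* an embedded curve with its labelled points;
* a quotient of a trivial bundle on it;
* a reduction of structure group to $G$;
* an isomorphism $\mathcal L^d\cong\mathcal O(1)$.

These are parametrized by Hilbert and Quot schemes and by schemes of sections of affine fibrations. So $B$ is a separated scheme.

For $(b,u)\in\mathcal Q$, the vortex metric and the cylindrical metric define sup norms on the two spaces of sections. They vary continuously by Proposition 5.3. A norm on a complex vector space canonically determines a Hermitian form: the dual form sends $\ell$ to the mean of $|\ell|^2$ over the unit ball. The matrices of these forms in the given bases define $\gamma$.

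(1) Nearby sections are quasimaps by Section 3.3, and have vortex metrics by Proposition 5.3. The classes $\beta_v$ are locally constant. Stability persists because $\mathcal L$ remains ample.

(2) Let solutions converge to one represented by $q\in\mathcal Q_c$. Proposition 5.4 gives representatives $q_k\to q$. Then $e^{-\gamma(q_k)}q_k$ lies in $\mathcal Q_c$ and converges to $q$. Compactness follows from Theorem 2.2 and the compactness of $H_c$.

(3) A stabilizer is a compact Lie group of automorphisms of $(C,P,u)$. Suppose it contains a circle. The circle fixes the special points and all components other than bridges. Since $G$ acts freely on $Z$, it acts trivially on the fibres of $P$ at both ends of a bridge.

If it rotated that bridge, the equality of the two weights would force $\deg P(\theta)=0$ there. So it acts trivially on $C$. It then acts trivially on $P$ over $u^{-1}(Z)$, hence everywhere. This is a contradiction. ∎

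### 6.2. The thickened moduli space

Let $I$ be the ideal sheaf of all special points of $C_b$. Call an $H_c$-equivariant perturbation $\nu$ *regular* if, for each $(b,u)\in\mathcal Q_c$, both maps
$$\nu:\mathbf E\to H^1(C_b,I\otimes u^*T^v),\qquad ds\circ\nu:\mathbf E\to H^1(C_b,I\otimes u^*\mathcal N)\tag{6.1}$$
are onto.

Regular perturbations exist. By Serre duality and the identity theorem, these groups are spanned by forms supported in any open set that meets every component. Use the set $u^{-1}(Z)\cap C_b^*$, where $ds$ is onto by Lemma 3.4. Extending finitely many forms to $\mathcal Y$ with compact support gives (6.1) at $(b,u)$, and nearby by Remark 5.2(2).

Finitely many forms suffice for the compact set $\mathcal Q_c$. By the Peter–Weyl theorem, they can be approximated by forms whose $H_c$-orbits span a finite-dimensional space. Take this span as $\mathbf E$.

Fix a regular $\nu$. Let $\nabla$ be the Chern connection of an $H_c$-invariant Hermitian metric on $\mathcal N$, defined away from the nodes. Let $T$ be a small invariant neighborhood of $\mathcal Q_c$ in
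$$\{(b,u,e)\mid\bar\partial u=\nu(e)\circ u,\ \ u(p)\in Z\text{ at all labelled points }p\}.$$
By Lemma 5.1 and (6.1), $T$ is a smooth manifold. The map recording $b$ and all the values $\bar u(p)\in X$ is a submersion.

Define
$$\mathcal E_{(b,u,e)}=\{(e',\sigma)\in\mathbf E\times\Gamma(u^*\mathcal N)\mid(u^*\nabla)^{0,1}\sigma=\nabla_{\nu(e')}s,\ \ \sigma(p)=0\text{ at all labelled points }p\}.$$
Near the nodes the equation simply says that $\sigma$ is holomorphic. By (6.1) and Remark 5.2(2), $\mathcal E$ is a smooth vector bundle over $T$.

The chain rule gives $(u^*\nabla)^{0,1}(s\circ u)=\nabla_{\nu(e)}s$. Hence
$$S_0(b,u,e)=(e,s\circ u)$$
is a section of $\mathcal E$. By Lemma 6.3(1), its zero set is $\mathcal Q\cap T$ once $T$ is small enough.

Extend $\gamma$ from this closed set to a continuous $H_c$-equivariant map $T\to i\mathfrak h_c$, using Tietze's theorem and averaging. Put
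$$U=T/H_c,\qquad E=(\mathcal E\oplus i\mathfrak h_c)/H_c,\qquad S=(S_0,\gamma),\qquad f=({\rm ev},{\rm st}).$$
By Lemma 6.3, after shrinking $T$ the quotient $U$ is an orbifold, and $S^{-1}(0)=\mathcal Q_c/H_c$ is compact.

Along $\mathcal Q_c$ the linearized equations are complex linear. So $T$ and $\mathcal E$ have complex orientations there, and these extend to a neighborhood. We orient $U$ and $E$ so that
$$TU-E=TT-\mathcal E-(\mathfrak h_c\oplus i\mathfrak h_c)=TT-\mathcal E-\mathfrak h$$
has its complex orientation. Call this chart $\mathcal K_{\mathsf\Gamma}$. All comparisons below respect the complex orientations.

**Proposition 6.4.** *The class $[\mathcal K_{\mathsf\Gamma}]$ is independent of the framing datum, of $\nu$, of $\nabla$, and of the extension of $\gamma$.*

*Proof.* The Hermitian metric and the extension range over convex sets, so (K1) applies to them.

Given two choices $(B_i,\gamma_i,\nu_i)$, form a third:
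$$B=B_1\times_{\mathfrak B_\Gamma}B_2,\qquad\gamma=(\gamma_1,\gamma_2),\qquad\nu=\nu_1+\nu_2\ \text{ on }\mathbf E_1\oplus\mathbf E_2.$$
Since $\nu_1$ is regular, the projection $\mathcal E\to\mathbf E_2$ is onto and the component $e_2$ of $S_0$ is transverse to zero. By (K2) we may drop $\nu_2$.

What remains of $T$ is an open subset of the principal $H_2$-bundle $T_1\times_{B_1}B$. Over the zeros of $S_0$, the map $\gamma_2$ defines a continuous reduction of this bundle to $H_{2,c}$. Extend the reduction equivariantly over $T_1$, and use it to extend $\gamma_2$. The chart is then homeomorphic to a shrinking of a stabilization of the first chart, by a bundle with fibre $i\mathfrak h_{2,c}$. So the third choice gives the same class as the first, and by symmetry as the second. ∎

*Remark 6.5.* At a point of $\mathcal Q_c$, the fibrewise derivative of $S_0$ is $(\xi,e)\mapsto(e,ds\,\xi)$. Its kernel and cokernel are the hypercohomology groups of $ds:u^*T^v\to u^*\mathcal N$. The metric identifies $\Omega^{0,1}(u^*\mathcal N)$ antilinearly with the sections of the positive-weight part of the twisted bundle $u^*TV$. The even part of $d+d^*$ for the Dolbeault complex then becomes, up to constants, the linearization of $\bar\partial_Au+\nabla\mathcal W(u)$. If $u$ stays in $Z$, the complex is quasi-isomorphic to $u^*TZ$, which gives the usual deformation theory of curves in $X$. This remark is not used in the proofs.

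### 6.3. The virtual fundamental class

It remains to restore the spin structure. Make $f$ a submersion as in Section 4, and pull the chart back to the smooth orbifold
$$U^r=U\times_{\overline M_\Gamma}\overline M{}^r_\Gamma.$$
By Section 2.3, the points of $\overline{\mathcal M}_{\mathsf\Gamma}$ correspond bijectively to the zeros of the pulled-back section. This bijection is continuous by Lemma 6.3(2) and Theorem 2.2(1). Its source is compact and its target is Hausdorff, so it is a homeomorphism. One more stabilization makes $U^r\to X^n\times\overline M_\Gamma$ a submersion.

This proves the first assertion of Theorem 1.1. The map $U^r\to U$ is proper of degree $\delta_\Gamma$. So (K4) and the normalization of Remark 1.2 give
$$[\overline{\mathcal M}_{\mathsf\Gamma}]^{\rm vir}=[\mathcal K_{\mathsf\Gamma}].\tag{6.2}$$

## 7. Properties of the Virtual Cycles

The congruences that make $\overline M{}^r_\Gamma$ nonempty are imposed vertex by vertex. They are unaffected by normalizing an edge or by shrinking a non-separating loop. For a separating loop, they hold for exactly one monodromy on the new edge if they hold for $\mathsf\Gamma$, and for none otherwise.

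So if they fail, both sides of each identity vanish. If they hold, (6.2) and Proposition 6.4 let us compute with the charts $\mathcal K_{\mathsf\Gamma}$, using any convenient data.

### 7.1. The dimension property

By Lemma 3.4, the conditions at a labelled point lower $\dim T$ and $\operatorname{rk}\mathcal E$ equally. Half the virtual dimension is therefore
$$\dim\mathfrak M_\Gamma-\chi(\operatorname{ad}P)+\chi(u^*T^v)-\chi(u^*\mathcal N).$$
Let $\mathcal V_k$ be the bundle on $C$ induced from $V_k$ by $(P,u)$. Then
$$u^*T^v=\bigoplus_{k\le0}\mathcal V_k\otimes\omega_{\log}^k,\qquad u^*\mathcal N=\bigoplus_{k\ge1}\mathcal V_k^*\otimes\omega_{\log}^{1-k}.$$
By Lemma 3.4 the contributions of $\omega_{\log}$ cancel. So the difference of the degrees is $\sum_k\deg\mathcal V_k=\deg\mathsf\Gamma$.

The difference of the ranks is $\dim Z=\dim X+\dim G$, and $\deg\operatorname{ad}P=0$. By Riemann–Roch, the expression above equals
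$$(3g-3+n-m)+(1-g)\dim_{\mathbb C}X+\deg\mathsf\Gamma.$$

### 7.2. Disconnected graphs

Take the product of the framing data and the direct sum of the perturbations. The resulting chart is the product of the charts, and (K3) applies.

### 7.3. Cutting edge

Let $D=(\iota_\Pi)_*[\overline M_\Pi]$, regarded as a divisor on $\overline M_\Gamma$. Locally it has one branch $\{t=0\}$ for each way of labelling a node to obtain the type $\Pi$.

Above such a node, a curve in $\mathfrak M_\Gamma$ has a chain of nodes with smoothing parameters $t_1,\dots,t_l$. Up to a unit, $t=t_1\cdots t_l$. The hyperplanes $\{t_i=0\}$ are exactly the local branches of the finite unramified map $\mathfrak M_\Pi\to\mathfrak M_\Gamma$. Hence ${\rm st}^*D$ is the divisor given by this map.

Since $T\to\mathfrak M_\Gamma$ is a submersion, $U'=U\times_{\mathfrak M_\Gamma}\mathfrak M_\Pi$ is a smooth orbifold, and its map $j$ to $U$ satisfies
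$$j_*[U']={\rm st}^*{\rm PD}(D)\cap[U].$$
By (K4), the chart pulled back to $U'$ has class $[\mathcal K_{\mathsf\Gamma}]\cap[\overline M_\Pi]$.

The framing datum and the perturbation restrict to data for each $\mathsf\Pi$. The restricted perturbation is regular, because (6.1) involves all nodes. The pulled-back chart differs from $\bigsqcup_{\mathsf\Pi}\mathcal K_{\mathsf\Pi}$ only in lacking the conditions $u(w)\in Z$ and $\sigma(w)=0$ at the new node $w$.

By (6.1), the map $(e',\sigma)\mapsto\sigma(w)$ is onto. It sends $S_0$ to $s(u(w))$, which is transverse to zero by (6.1) and Lemma 3.4. So by (K2), imposing the two conditions does not change the class. This proves (3).

### 7.4. Composition

Let $w_\pm$ be the two new markings of $\tilde{\mathsf\Pi}$, and choose data for $\tilde{\mathsf\Pi}$. Pull them back along $\mathfrak B_\Pi\to\mathfrak B_{\tilde\Pi}$, whose fibre is the set of isomorphisms $P_{w_+}\cong P_{w_-}$. This gives data for $\mathsf\Pi$, and the conditions (6.1) are unchanged.

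The points $u(w_\pm)$ lie in $Z$, where $*$ acts trivially and $G$ acts freely. So an isomorphism matching them exists exactly when $\bar u(w_+)=\bar u(w_-)$, and it is then unique. The sections $\sigma$ vanish at $w_\pm$, so they match automatically.

Hence $\mathcal K_{\mathsf\Pi}$ is the restriction of $\mathcal K_{\tilde{\mathsf\Pi}}$ to the preimage of $\Delta_X$ under the submersion $(\bar u(w_+),\bar u(w_-))$. Apply (K4) with $a={\rm PD}[\Delta_X]$ and push forward along $X^{n+2}\to X^n$. This gives (4) and completes the proof of Theorem 1.1. ∎
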